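# Bulk-boundary correspondence for arbitrary states of (1+1)D symmetric chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Yue and Lan showed, for commuting-projector models on fusion spin chains, that the category of bulk defects is the enriched center of the category of boundary conditions. We determine exactly which states satisfy this correspondence. For every state, gapped or gapless, we construct a canonical functor from the center of the boundary to the category of defects. It is an equivalence if and only if the state satisfies Haag duality for half-lines. For a periodic state, this happens if and only if the entropy density vanishes. Under Haag duality we define the fusion of defects by operator algebras, which was open even for commuting-projector models, and we prove that the functor is an equivalence of enriched monoidal categories. In particular, the correspondence holds for all periodic gapped ground states of finite-range Hamiltonians and for periodic critical states with logarithmic entanglement. It can fail for a gapped ground state that is not periodic.

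## 1 Introduction

A guiding principle in the theory of quantum phases says that a boundary determines its bulk, and that the bulk is recovered by taking a center. Kong, Wen and Zheng argued that this should hold with or without a spectral gap [KWZ17]. In one dimension with symmetry, the expected statement concerns categories enriched in the symmetry topological field theory (SymTFT) [KWZ22].

**Bulk-boundary correspondence and symmetry.** The symmetric observables of a chain with charge category $\mathcal C$ form a fusion spin chain $A$. Jones identified its SymTFT with a category $\mathrm{DHR}^{\rm bulk}$ of bimodules over $A$ [J24]. Ma, Yue and Lan [MYL] introduced a boundary version $\mathrm{DHR}^{\rm bdy}$ and a category of boundary conditions. Their main theorem is the equivalence
$$Z_0\big({}^{\mathrm{DHR}^{\rm bdy}}\mathrm{BCond}\big)\simeq{}^{\mathrm{DHR}^{\rm bulk}}\mathrm{TopDef}$$
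for the commuting-projector model of a Q-system $Q\in\mathcal C$.

Their proof computes both sides in terms of $Q$. The tensor product on the right is borrowed from the bimodule category ${}_Q\mathcal C_Q$, and a microscopic definition is left open [MYL, §5.3]. This raises two questions. How does one fuse defects using only the observables? For which states is the bulk the center of the boundary?

**The thermodynamic limit and Haag duality.** Let $A_-$ and $A_+$ be the algebras of the two half-lines. A state $\omega$ with GNS representation $\pi$ is *Haag dual* if
$$\pi(A_-)'=\pi(A_+)''.$$
This is a property of the state, unlike the algebraic Haag duality used in [J24, MYL].

For translation-invariant pure states of ordinary spin chains, Liu and van Luijk proved that Haag duality is equivalent to vanishing entropy density [LvL, Theorem 2.2]. Evans verified it for the symmetric observables of the critical Ising chain [Ev]. Evans and Jones attached algebra objects in the SymTFT to symmetric states [EJ]. Jones classified, by Lagrangian algebras, the representations satisfying half-line duality together with splitness and a completeness condition [J26]. We study the categories of all boundary conditions and defects of a state, and we assume neither splitness nor purity.

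**Summary of results.** Fix a right $\mathcal C$-module category $\mathcal M$ of boundary charges, and let $\omega$ be any state of $A$. A boundary condition is a representation of the boundary algebra that is normal with respect to $\omega$ on $A_+$. A defect is a representation of $A$ that is normal on both $A_-$ and $A_+$. These form categories $\mathrm{BCond}_\omega$ and $\mathrm{Def}_\omega$. Let $\mathcal R_\omega$ be the category of normal representations of $\pi(A_+)''$.

**Theorem A (Classification of boundary conditions).** *The category $\mathcal R_\omega$ is a right $\mathcal C$-module category, and $\mathrm{BCond}_\omega\simeq\mathrm{Fun}_{\mathcal C}(\mathcal M,\mathcal R_\omega)$. The boundary DHR category acts by precomposition.*

From this we obtain a canonical faithful functor
$$\Phi:\mathrm{Fun}_{\mathrm{DHR}^{\rm bdy}}(\mathrm{BCond}_\omega,\mathrm{BCond}_\omega)\longrightarrow\mathrm{Def}_\omega ,$$
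which sends the identity to the GNS representation. Its source is the underlying category of the enriched center.

Let $S$ denote the entropy of an interval. For an interval $I$, put
$$\delta(I)=\lim_{L,R}\,\big[S(LI)-S(L)+S(IR)-S(R)\big],$$
where $L$ and $R$ are growing intervals adjacent to $I$ on the left and on the right. Our main theorem is the following.

**Theorem B (Bulk-boundary correspondence).** *For any state $\omega$, the following are equivalent:*

1. *$\Phi$ is an equivalence;*
2. *$\omega$ is Haag dual;*
3. *$\delta(I)=0$ for every interval $I$.*

*If $\omega$ is periodic, they hold if and only if its entropy density is zero. When they hold, Connes fusion makes $\mathrm{Def}_\omega$ a monoidal category, and $\Phi$ gives an equivalence of enriched monoidal categories*
$$Z_0\big({}^{\mathrm{DHR}^{\rm bdy}}\mathrm{BCond}_\omega\big)\simeq{}^{\mathrm{DHR}^{\rm bulk}}\mathrm{Def}_\omega .$$
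*The inverse sends a defect to the operation of fusing it with the boundary.*

Theorem 6.2 and Proposition 6.4 also treat domain walls between different states. For a gapless state the categories need not be semisimple, and Section 2.4 specifies the meaning of $Z_0$ in that case. A gap makes them finite.

**Theorem C (Gapped phases).** *Theorem B applies to every periodic gapped ground state of a bounded finite-range interaction. For such a state, all boundary conditions and defects are direct sums of simple ones. There is a Q-system $Q$ such that those of finite length form $\mathcal M_Q^{\rm op}$ and, as a monoidal category, $({}_Q\mathcal C_Q)^{\rm rev,op}$.*

The theorem of [MYL] is the special case of a Q-system model (Example 6.5).

**Organization.** Section 2 fixes notation and collects tools. Section 3 classifies boundary conditions and defects. Section 4 proves the entropy criterion for Haag duality, and Section 5 treats gapped ground states. Section 6 constructs fusion, proves the correspondence and gives examples.

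## 2 Preliminaries

### 2.1 Fusion spin chains with boundary

Let $\mathcal C$ be a unitary fusion category and $\mathcal M$ an indecomposable finite semisimple unitary right module category. We take both to be strict and write tensor products of objects by juxtaposition. Fix a self-dual strong tensor generator $x\in\mathcal C$ and a nonzero $l\in\mathcal M$. After grouping sites, we may assume that $x$ and $l$ contain every simple object.

For an interval $I\subset\mathbb Z$, put $A_I=\mathrm{End}(x^{|I|})$. Inclusions are given by tensoring with identities, which we often omit. The inductive limit is $A$. It contains the half-line algebras $A_{\le n}$ and $A_{>n}$, and we set $A_-=A_{\le0}$ and $A_+=A_{>0}$. The boundary algebra is
$$A^{\rm bdy}=\varinjlim_n\mathrm{End}(lx^n)\supset A_+ .$$

For a state $\omega$ with GNS triple $(\pi,\mathcal H,\Omega)$, let $N_{\le n}$, $N_{>n}$ and $N_\pm$ be the von Neumann algebras of the half-lines. The state is *periodic* if it is invariant under a nonzero translation.

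### 2.2 Normal representations

A representation $K$ of a subalgebra $B\subset A$ is *normal* if it extends to a normal representation of $\pi(B)''$. Equivalently, $K$ is contained in a multiple of $\mathcal H$. Equivalently, every bounded net in $B$ that tends weakly to zero on $\mathcal H$ also does so on $K$.

All functors are $*$-functors, and functors between $W^*$-categories are normal. Natural transformations are bounded. The structure maps $\gamma^G_{p,c}:G(pc)\to G(p)c$ of a module functor are unitary. We use the following form of the Eilenberg–Watts theorem.

**Lemma 2.1** ([Ri, GLR]). *Let $N\subset B(\mathcal H)$ be a von Neumann algebra, $\mathcal R$ its category of normal representations, and $\mathcal S$ a $W^*$-category with arbitrary direct sums and subobjects. Evaluation at $\mathcal H$ is an equivalence from normal functors $\mathcal R\to\mathcal S$ to objects of $\mathcal S$ with a normal unital action of $N'$.*

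### 2.3 Toolkit for fusion spin chains

For $c\in\mathcal C$, choose standard duality maps $\mathrm{coev}:\mathbf 1\to c\bar c$ and $\mathrm{ev}:\bar cc\to\mathbf 1$, both of squared norm $d_c$. They define the unnormalized spherical trace $\mathrm{tr}$ and the partial traces $\mathrm{tr}^l_c$ and $\mathrm{tr}^r_c$ over a leftmost or rightmost factor $c$.

**Lemma 2.2.** *There are finitely many $u_i\in\mathrm{End}(xc)$ such that, for every object $b$, every $y\in\mathrm{End}(cb)$ and every $a\in\mathrm{End}(bxc)$,*
$$\sum_iu_iyu_i^*=\mathrm{tr}^l_c(y),\qquad \sum_iu_i\,\mathrm{tr}^r_c(u_i^*a)=a. \tag{2.1}$$
*Moreover, $y\le d_c\,\mathrm{tr}^l_c(y)$ for $y\ge0$. The mirror images of these statements also hold.*

*Proof.* Since $x$ contains every simple object, there are $w_i:x\to xc\bar c$ with $\sum w_iw_i^*=1$. Put $u_i=(1_{xc}\otimes\mathrm{ev})(w_i\otimes1_c)$. The first identity is immediate.

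The zigzag relation gives $\mathrm{tr}^r_c(u_i^*a)=w_i^*(a\otimes1_{\bar c})(1\otimes\mathrm{coev})$. Multiplying by $u_i$, summing, and using the zigzag relation again gives the second identity.

Finally,
$$y=(1_c\otimes\mathrm{ev}\otimes1_b)(\mathrm{coev}\,\mathrm{coev}^*\otimes y)(1_c\otimes\mathrm{ev}^*\otimes1_b),$$
and $\mathrm{coev}\,\mathrm{coev}^*\le d_c$. ∎

**Lemma 2.3.** *Let $m<n$. A representation $K$ of $A_{\le n}$ is normal if its restriction to $A_{\le m}$ is normal. The same holds for right half-lines.*

*Proof.* Take $c=x^{n-m}$. By the mirror image of (2.1), the map $\mathrm{tr}^r_c:A_{\le n}\to A_{\le m}$ has the form $\sum u_j'(\cdot)u_j'^*$ with $u_j'\in A$.

Let a bounded net $a_\lambda\in A_{\le n}$ tend weakly to zero on $\mathcal H$. Then $\mathrm{tr}^r_c(u_i^*a_\lambda)$ tends weakly to zero on $\mathcal H$, and hence on $K$. By the second identity in (2.1), so does $a_\lambda$. ∎

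### 2.4 The enriched center

An action of a fusion category $\mathcal D$ on $\mathcal N$ gives an enriched category ${}^{\mathcal D}\mathcal N$ with hom-objects $\bigoplus_{d\in\mathrm{Irr}\,\mathcal D}\mathcal N(d\triangleright K,K')\otimes d$. For finite semisimple $\mathcal N$, its center is
$$Z_0({}^{\mathcal D}\mathcal N)={}^{Z_1(\mathcal D)}\mathrm{Fun}_{\mathcal D}(\mathcal N,\mathcal N)$$
by [KYZZ, Corollary 4.41]. The enriched monoidal structure is encoded by the central functor $d\mapsto d\triangleright(-)$. Its half-braiding with a module functor $G$ is the structure map of $G$.

For a $W^*$-category we take this formula, with normal functors, as the definition. The hom-objects may then have infinite multiplicities. To give an equivalence of such enriched monoidal categories, it suffices to give a braided equivalence of the backgrounds and a monoidal equivalence of the underlying categories that match the central functors.

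## 3 Classification of boundary conditions and defects

### 3.1 Boundary conditions and domain walls

**Definition 3.1.** The category $\mathrm{BCond}_\omega$ consists of the representations of $A^{\rm bdy}$ that are $\omega$-normal on $A_+$. The category $\mathrm{Def}(\omega,\omega')$ of *domain walls* consists of the representations of $A$ that are $\omega$-normal on $A_-$ and $\omega'$-normal on $A_+$. Morphisms are bounded intertwiners. We put $\mathrm{Def}_\omega=\mathrm{Def}(\omega,\omega)$.

By Lemma 2.3, these conditions do not depend on where the half-lines begin. They constrain a representation only at infinity.

### 3.2 Attaching a half-line

Let $\mathcal P$ be a strict right $\mathcal C$-module $C^*$-category. Define a $C^*$-category $\mathcal P^+$ with the same objects by
$$\mathcal P^+(p,q)=\varinjlim_n\mathcal P(px^n,qx^n),$$
using the maps $f\mapsto f\otimes1_x$ and completing in norm. Similarly, put $\mathcal C^-(p,q)=\varinjlim_n\mathcal C(x^np,x^nq)$. Tensoring on the right makes $\mathcal C^-$ a right module category. We use three pairs $(\mathcal P,p_0)$:

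| $\mathcal P$ | $p_0$ | $\mathrm{End}_{\mathcal P^+}(p_0)$ |
|---|---|---|
| $\mathcal C$ | $\mathbf 1$ | $A_+$ |
| $\mathcal M$ | $l$ | $A^{\rm bdy}$ |
| $\mathcal C^-$ | $\mathbf 1$ | $A$ |

In each case, every object of $\mathcal P^+$ is a summand of a finite multiple of $p_0$. Evaluation at $p_0$ therefore identifies the category $\mathrm{Mod}(\mathcal P^+)$ of functors $\mathcal P^+\to\mathrm{Hilb}$ with the representations of the algebra in the last column. We use the same letter for a representation and its functor. Likewise, every object of $\mathcal C^-$ is a summand of a finite multiple of $\mathbf 1$, whose endomorphism algebra is $A_-$.

The category $\mathrm{Mod}(\mathcal C^+)$ is a right $\mathcal C$-module category, with $K\cdot c=K(c\otimes-)$. Each $T\in\mathrm{Mod}(\mathcal P^+)$ gives a strict module functor
$$\widehat T:\mathcal P\to\mathrm{Mod}(\mathcal C^+),\qquad\widehat T(p)=T(p\otimes-).$$
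The next proposition is a version for representations of the realization of Q-systems [CHJP, J24]. We need it for the infinite category $\mathcal C^-$, so we prove it directly.

**Proposition 3.2.** *The functor $T\mapsto\widehat T$ is an equivalence $\mathrm{Mod}(\mathcal P^+)\to\mathrm{Fun}_{\mathcal C}(\mathcal P,\mathrm{Mod}(\mathcal C^+))$.*

*Proof.* Put $c_n=x^n\overline{x^n}$, and let $g_n\in\mathcal C^+(c_n,\mathbf 1)$ be represented by $1\otimes\mathrm{ev}:c_nx^n\to x^n$. By Frobenius reciprocity, each $f\in\mathcal P(px^n,qx^n)$ has a unique expression
$$f=(1_q\otimes g_n)\circ h,\qquad h\in\mathcal P(p,qc_n). \tag{3.1}$$
Thus $\mathcal P^+$ is generated by the morphisms $h$ of $\mathcal P$ and the morphisms $1_p\otimes g$, where $g$ is a morphism of $\mathcal C^+$ coming from a finite stage.

A module natural transformation $\theta:\widehat T\to\widehat{T'}$ satisfies $\theta_{p,c}=\theta_{pc,\mathbf 1}$. It is therefore the same as a family of maps $T(p)\to T'(p)$ commuting with both kinds of generators. This proves full faithfulness.

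Now let $G$ be a module functor. Put $T(p)=G(p)(\mathbf 1)$, and let the generators act by
$$T(h)=G(h)_{\mathbf 1},\qquad T(1_p\otimes g)=\gamma_{p,c'}^{-1}\,G(p)(g)\,\gamma_{p,c}\quad(g:c\to c').$$
Each assignment is a $*$-functor. Naturality and coherence of $\gamma$ show that the two agree on $1_p\otimes g$ when $g$ lies in $\mathcal C$, and that they respect the relations
$$(h\otimes1_{c'})(1_p\otimes g)=(1_q\otimes g)(h\otimes1_c),\qquad1_{pb}\otimes g=1_p\otimes(1_b\otimes g).$$

These relations reduce every linear combination of words to the form (3.1), for all large $n$. Indeed, (3.1) for $\mathcal P=\mathcal C$ puts each generator in the form $(1_q\otimes g)h$ with $g:c\to\mathbf 1$. Such expressions are closed under composition:
$$(1_r\otimes g')h'\,(1_q\otimes g)h=\big(1_r\otimes g'(1_{c'}\otimes g)\big)\,(h'\otimes1_c)h .$$
Finally, $g=g_nk$ with $k$ in $\mathcal C$ for all large $n$, and $k$ can be absorbed into $h$.

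Uniqueness in (3.1) now shows that $T$ is well defined on $\bigcup_n\mathcal P(px^n,qx^n)$. It preserves adjoints because it does so on generators. It is therefore contractive at each stage and extends to $\mathcal P^+$. The maps $\gamma$ give $\widehat T\cong G$. ∎

### 3.3 The classification

Write $\mathcal R=\mathcal R_\omega$ and $\mathcal R'=\mathcal R_{\omega'}$. These are full subcategories of $\mathrm{Mod}(\mathcal C^+)$.

**Proposition 3.3.** *The category $\mathcal R$ is stable under $\mathcal C$. Proposition 3.2 identifies $\mathrm{BCond}_\omega$ with $\mathrm{Fun}_{\mathcal C}(\mathcal M,\mathcal R)$. It identifies $\mathrm{Def}(\omega,\omega')$ with the category of module functors $F:\mathcal C^-\to\mathcal R'$ for which $A_-$ acts $\omega$-normally on $F(\mathbf 1)$.*

*Proof.* Each $c$ is a summand of a multiple of $\mathbf 1$ in $\mathcal C^-$. Hence $\mathcal H\cdot c=\widehat{\mathcal H}(c)$ is contained in a multiple of $\mathcal H$ as an $A_+$-module. Every object of $\mathcal R$ is contained in a multiple of $\mathcal H$, so $\mathcal R$ is stable.

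In $\mathcal M$ and in $\mathcal C^-$, every object is a summand of a multiple of $p_0$. Thus $\widehat T$ takes normal values if and only if $\widehat T(p_0)=T|_{A_+}$ is normal. ∎

### 3.4 Action of the DHR categories

A module endofunctor $L$ of $\mathcal P$ extends to an endofunctor $L^+$ of $\mathcal P^+$: apply $L$ to $\mathcal P(px^n,qx^n)$ and conjugate by $\gamma^L$. Define a Hilbert bimodule by
$$Y_L=\mathcal P^+(p_0,Lp_0),\qquad a\triangleright s\triangleleft b=L^+(a)\,s\,b,\qquad\langle s|s'\rangle=s^*s'.$$
The map $s\otimes v\mapsto T(s)v$ is a unitary intertwiner $Y_L\boxtimes T\to T\circ L^+$. Under Proposition 3.2 it reads
$$Y_L\boxtimes T\cong\widehat T\circ L. \tag{3.2}$$
It is compatible with the products $Y_L\boxtimes Y_{L'}\to Y_{L'L}$, $s\otimes s'\mapsto L'^+(s)s'$.

*Proof of Theorem A.* For $\mathcal P=\mathcal M$, the assignment $L\mapsto Y_L$ is the standard action of [MYL]. By [MYL, §6], it is a monoidal equivalence $(\mathcal C^\vee_{\mathcal M})^{\rm rev}\to\mathrm{DHR}^{\rm bdy}$, where $\mathcal C^\vee_{\mathcal M}=\mathrm{Fun}_{\mathcal C}(\mathcal M,\mathcal M)$. The theorem follows from Proposition 3.3 and (3.2). ∎

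An object $z$ of the Drinfeld center defines a module endofunctor $Z=(-)z$ of every right module category. Every module functor $G$ commutes with it through $\gamma^G_z:GZ\to ZG$. Let $\mathcal Z$ be the Drinfeld center, with product given by composition of these functors. We use two known results.

- For $\mathcal P=\mathcal C^-$, the functor $Z\mapsto Y_Z$ is an equivalence $\mathcal Z\to\mathrm{DHR}^{\rm bulk}$ [J24, Theorem C].
- For $\mathcal P=\mathcal M$, the functor $Z\mapsto Y_Z$, with half-braidings induced by $\gamma^L_z$, is an equivalence $\mathcal Z\to Z_1(\mathrm{DHR}^{\rm bdy})$. This is Morita invariance of the center [Scha].

In both cases we use the tensor structure $Y_Z\boxtimes Y_{Z'}\cong Y_{Z'Z}\cong Y_{ZZ'}$, whose second map is induced by $\gamma^{Z'}_z$. By coherence of module functors, the isomorphisms
$$Y_Z\boxtimes T\cong\widehat TZ\cong Z\widehat T \tag{3.3}$$
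are then compatible with products.

## 4 Haag duality and entropy

This section adapts the criterion of Liu and van Luijk [LvL] to arbitrary states of a fusion spin chain, whose local algebras are not tensor products.

A state of $\mathrm{End}(c)$ has a density $\rho_c$ with respect to $\mathrm{tr}$. Put $S(c)=-\mathrm{tr}(\rho_c\log\rho_c)$. This differs from the usual entropy by at most $\log\max_ad_a$, where $a$ runs over the simple objects. We identify an interval $I$ with the object $x^{|I|}$. The entropy density of a state of period $p$ is $s(\omega)=\lim_kS([1,kp])/(kp)$.

### 4.1 A recovery map

We use the following inequality for Hermitian matrices. It is [SBT, Corollary 3.3] for the Hilbert–Schmidt norm, combined with Jensen's inequality:
$$\mathrm{Tr}\exp\Big(\sum_kH_k\Big)\le\int_{\mathbb R}\beta(t)\,\Big\|\prod_ke^{(1+it)H_k/2}\Big\|_2^2\,dt. \tag{4.1}$$
Here $\beta(t)=\frac\pi2(\cosh\pi t+1)^{-1}$ is a probability density. Applied block by block, (4.1) also holds for $\mathrm{tr}$. The next proof follows [SBT].

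**Lemma 4.1.** *Let $I,R,O$ be objects and $\phi$ a state of $\mathrm{End}(IRO)$. Then*
$$\epsilon:=S(IR)+S(RO)-S(R)-S(IRO)\ge0 .$$
*There is a unital completely positive $\mathrm{End}(I)$-bimodule map $\Psi:\mathrm{End}(IRO)\to\mathrm{End}(IR)$ with $\|\phi\circ\Psi-\phi\|\le\sqrt{2\epsilon}$. If $I=I_1I_2$, it maps $\mathrm{End}(I_2RO)$ into $\mathrm{End}(I_2R)$.*

*Proof.* By continuity and compactness we may assume that $\phi$ is faithful. Set
$$k_t=\rho_{RO}^{(1+it)/2}\rho_R^{-(1+it)/2},\qquad\Psi(y)=\int\beta(t)\,\mathrm{tr}^r_O(k_t^*yk_t)\,dt .$$
The algebraic properties hold because $k_t\in\mathrm{End}(RO)$ and $\mathrm{tr}^r_O\rho_{RO}=\rho_R$.

Put $\psi=\phi\circ\Psi$ and $K=\log\rho_{RO}-\log\rho_R+\log\rho_{IR}$. For self-adjoint $h$, the Gibbs variational inequality and (4.1) give
$$\phi(h)-\epsilon=\phi(h+K)+S(IRO)\le\log\mathrm{tr}\,e^{h+K}\le\log\psi(e^h).$$
Take $h=\lambda g$ with $-1\le g\le1$. Hoeffding's lemma bounds the right side by $\lambda\psi(g)+\lambda^2/2$. Optimizing over $\lambda$ and $g$ gives $\epsilon\ge\frac12\|\phi-\psi\|^2$. ∎

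### 4.2 The entropy criterion

Let $J=LIR$ be a union of three consecutive intervals, and put $\mathcal H_J=\pi(A_J)\Omega$. For any objects $b,c$ we have
$$\mathcal C(\mathbf 1,bc)\cong\bigoplus_a\mathcal C(a,b)\otimes\mathcal C(\bar a,c).$$
This has three consequences.

- There is an object $O$ such that $\mathcal H_J\cong\mathcal C(\mathbf 1,JO)$ as an $A_J$-module.
- For any factorization $JO=bc$, the images of $\mathrm{End}(b)$ and $\mathrm{End}(c)$ on $\mathcal H_J$ are mutual commutants.
- For such a factorization, the vector $\Omega$ has $S(b)=S(c)$, since $d_a=d_{\bar a}$.

In particular,
$$[S(LI)-S(L)]+[S(IR)-S(R)]=S(IR)+S(RO)-S(R)-S(IRO)\ge0. \tag{4.2}$$
By Lemma 4.1, each bracket decreases as $L$ or $R$ grows. Hence both converge, and $\delta(I)\ge0$ is well defined. Telescoping gives $\delta(I_1I_2)=\delta(I_1)+\delta(I_2)$. If $\omega$ has period $p$ and $I=[1,p]$, both brackets converge to $p\,s(\omega)$, so
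$$\delta([1,p])=2p\,s(\omega). \tag{4.3}$$

We also need Frenkel's formula for the relative entropy of two states of a finite-dimensional $C^*$-algebra ([Fr]; see [HT] for this form):
$$D(\phi\|\sigma)=\int_1^\infty\Big(\frac{E_t(\phi,\sigma)}t+\frac{E_t(\sigma,\phi)}{t^2}\Big)dt,\qquad E_t(\phi,\sigma)=\sup_{0\le y\le1}(\phi-t\sigma)(y). \tag{4.4}$$

**Theorem 4.2.** *A state is Haag dual if and only if $\delta(I)=0$ for all $I$. In that case $N_{\le n}'=N_{>n}$ for every $n$. A periodic state is Haag dual if and only if $s(\omega)=0$.*

*Proof.* Suppose that $\delta$ vanishes, and let $y\in N_-'$ be a contraction. Take $I_1=[-n,0]$, $I_2=[1,n]$ and $I=I_1I_2$. Choose $L,R$ so that (4.2) is at most $1/n$.

The compression of $y$ to $\mathcal H_J$ commutes with $A_{LI_1}$. It is therefore the image of a contraction $\tilde y\in\mathrm{End}(I_2RO)$. Lemma 4.1 gives a contraction $y_n=\Psi(\tilde y)\in A_+$ with
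$$|\langle\Omega,a(y_n-y)b\,\Omega\rangle|\le\sqrt{2/n}\,\|a\|\|b\|\qquad(a,b\in A_I).$$
Thus $y_n\to y$ weakly, and $y\in N_+$. The same argument works at every cut.

Conversely, suppose that $N_-'=N_+$. Fix $I=[1,n]$, and take $u_i\in A_{[0,n]}$ from Lemma 2.2. Consider two normal states of $B(\mathcal H)$:
$$\phi(y)=\langle\Omega,y\Omega\rangle,\qquad\sigma(y)=d_I^{-1}\sum_i\langle u_i^*\Omega,y\,u_i^*\Omega\rangle .$$
Let $L=[-m,0]$ and $R=[n+1,n+m]$. All the vectors above lie in $\mathcal H_J$. By (2.1), the state induced by $\sigma$ on $\mathrm{End}(IRO)$ has density $d_I^{-1}1_I\otimes\rho_{RO}$. Hence (4.2) equals
$$D(\phi\|\sigma)_{\mathrm{End}(IRO)}-D(\phi\|\sigma)_{\mathrm{End}(IR)}. \tag{4.5}$$

Apply (4.4) to both terms and let $m\to\infty$. For the first term, compression to $\mathcal H_J$ shows that the suprema $E_t$ may be taken over $\pi(A_L)'$. These algebras decrease to $N_-'$. By weak compactness, the suprema converge to those over $N_-'$. For the second term, Kaplansky's density theorem shows that they converge to those over $N_+$. The two limits agree.

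Lemma 2.2 gives $\phi\le d_I^2\sigma$ on $\mathrm{End}(IRO)$, so $E_t(\phi,\sigma)=0$ for $t\ge d_I^2$. Also $0\le E_t\le1$. By dominated convergence, (4.5) tends to zero. Thus $\delta([1,n])=0$.

The mirror argument gives $\delta([-n,0])=0$. Additivity and positivity give $\delta=0$ on all intervals. The last assertion follows from (4.3). ∎

## 5 Gapped ground states

Consider an interaction $h_I=h_I^*\in A_I$ of finite range, with $\sup_I\|h_I\|<\infty$. It generates a dynamics by the usual commutator series, whose convergence uses only locality [BR, §6.2.1].

An invariant state is a *gapped ground state* if its GNS Hamiltonian, normalized by $H\Omega=0$, satisfies $H\ge\Delta(1-P_\Omega)$ for some $\Delta>0$. Here $P_\Omega$ is the projection onto $\mathbb C\Omega$. In that case $e^{itH}\in\pi(A)''$ [BR, Proposition 5.3.19]. Hence $P_\Omega\in\pi(A)''$, and $\pi$ is irreducible.

**Theorem 5.1.** *For a gapped ground state, $N_-$ and $N_+$ are finite direct sums of type I factors. If the state is periodic, then $s(\omega)=0$.*

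For ordinary spin chains this follows from the work of Hastings and Matsui [Ha, Ma]. Here the gap is assumed only for symmetric excitations, and we give a direct proof. Its use of compact operators goes back to Connes [Co]. Its treatment of ideals adapts an argument of Izumi [Iz].

### 5.1 The inclusion at a cut

Let $B=A_-\otimes A_+\subset A$. Decomposing a morphism by the charge that crosses the cut gives the Longo–Rehren description
$$A\cong\bigoplus_{a\in\mathrm{Irr}\,\mathcal C}\mathcal C^-(\mathbf 1,a)\otimes\mathcal C^+(\mathbf 1,\bar a); \tag{5.1}$$
compare [J24, §4.2]. The tensor $s\otimes t$ corresponds to $\sqrt{d_a}\,(1\otimes\mathrm{coev}_a^*\otimes1)(s\otimes t)$. Projection onto the summand $a=\mathbf 1$ is a conditional expectation $E:A\to B$. It maps $A_{[m,n]}$ into $A_{[m,0]}\otimes A_{[1,n]}$ for $m\le0<n$, and it makes (5.1) an isomorphism of Hilbert $B$-bimodules.

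Products of projective bases of the factors give $v_1=1,v_2,\dots,v_k\in A_{[0,1]}$ such that $f=\sum_jv_jE(v_j^*f)$ for all $f\in A$. This identity implies that
$$\Theta(y)=\sum_jv_jyv_j^*$$
commutes with $\pi(A)$ whenever $y\in\pi(B)'$. By irreducibility, $\Theta(y)$ is then a scalar.

Put $\kappa=\Theta(1)$. For a nonzero projection $e\in\pi(B)'$ we have $\Theta(e)\ge e$, so $\Theta(e)\ge1$. Therefore $\mathcal H$ is a sum of at most $\kappa$ irreducible $B$-modules, and $\pi(B)'$ is finite-dimensional.

**Lemma 5.2.** *The algebra $\mathfrak A=C^*(\pi(A),N_-,N_+)$ contains the compact operators.*

*Proof.* Let $V$ be the sum of the interaction terms crossing the cut, and put $H^0=H-\pi(V)$. This operator is bounded below. The group $e^{itH^0}$ normalizes $\pi(A)$ and $N_\pm$.

By the Borchers–Arveson theorem [BR, Theorem 3.2.46], the induced automorphisms of $N_\pm$ are implemented by unitary groups $e^{itH_\pm}\in N_\pm$ with $H_\pm\ge0$. The three groups commute, so
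$$e^{-itH_-}e^{-itH_+}e^{itH^0}=e^{itC}$$
for some $C$ in the finite-dimensional algebra $\pi(B)'$.

Conjugation by the left side maps $\pi(A)$ into $\mathfrak A$. Differentiating in norm gives $[C,v_j]\in\mathfrak A$. Hence
$$\kappa C=\sum_j[C,v_j]v_j^*+\Theta(C)\in\mathfrak A .$$

For $\lambda>0$, the operator $(H_-+H_++\lambda)^{-1}$ lies in $C^*(N_-,N_+)$, because $(s+t+\lambda)^{-1}$ belongs to $C_0([0,\infty)^2)$. Since $H=H_-+H_++C+\pi(V)$, a Neumann series gives $(H+\lambda)^{-1}\in\mathfrak A$ for large $\lambda$. The gap then gives $P_\Omega\in\mathfrak A$. As $\Omega$ is cyclic, the claim follows. ∎

### 5.2 Proof of Theorem 5.1

*Step 1: two induced representations.* Let $K_1\subset\mathcal H$ be an irreducible $B$-module. The restrictions $M_\pm$ of $N_\pm$ to $K_1$ are commuting hyperfinite factors.

The product map on their algebraic tensor product is injective, because they are factors. It is continuous for the minimal norm by semidiscreteness [EL]. Minimality of that norm gives
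$$\mathfrak B_0:=C^*(M_-,M_+)\cong M_-\otimes_{\min}M_+ .$$
Thus both $K_1$ and the exterior product $K_0=K_1\otimes K_1$ are faithful factor representations of $\mathfrak B_0$.

For $K=K_0,K_1$, realize $\mathrm{Ind}\,K=A\boxtimes_BK$ inside $K^{\oplus k}$, with $f\in A$ acting by the matrix $[E(v_i^*fv_j)]$. For $f\in A_+$, the nonzero entries have the form $s^*s'\otimes t^*(1_{\bar a}\otimes f)t'$. The second factor is a normal function of $f$, because $\mathcal H\cdot\bar a$ is normal. Hence $N_+$ acts normally on $\mathrm{Ind}\,K$ by matrices over $\mathfrak B_0$. By symmetry, so does $N_-$.

Let $\mathfrak B\subset M_k(\mathfrak B_0)$ be the $C^*$-algebra generated by these actions of $A$, $N_-$ and $N_+$. It acts on both induced representations.

*Step 2: both contain $\mathcal H$.* The map $\mathrm{Ind}\,K_1\to\mathcal H$, $f\otimes v\mapsto fv$, is a bounded nonzero intertwiner. Hence $\mathcal H\subset\mathrm{Ind}\,K_1$, and $\mathfrak B$ acts on $\mathcal H$ with image $\mathfrak A$. Let $\mathfrak I$ be the kernel of this action, and let $\mathfrak J$ be the preimage of the compact operators.

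For a closed ideal $\mathfrak K\subset\mathfrak B$, let $z_{\mathfrak K}$ be the projection onto the closed span of $\mathfrak K\,\mathrm{Ind}\,K$. By Lemma 5.2, $\mathfrak J/\mathfrak I$ is the algebra of compact operators on $\mathcal H$. So $z_{\mathfrak J}-z_{\mathfrak I}$ projects onto the $\mathcal H$-isotypic part of $\mathrm{Ind}\,K$.

Let $w:K\to\mathrm{Ind}\,K$ be the isometry $v\mapsto1\otimes v$, and let $e_\alpha$ be an increasing approximate unit of $\mathfrak K$. The operator $w^*z_{\mathfrak K}w$ commutes with $\mathfrak B_0$. It is also the increasing strong limit of the matrix entries $(e_\alpha)_{11}\in\mathfrak B_0$. Since $K$ is a faithful factor representation,
$$w^*z_{\mathfrak K}w=\sup_\alpha\|(e_\alpha)_{11}\|\cdot1 .$$
This scalar is the same for $K_0$ and $K_1$.

The subspace $wK$ is cyclic for $A$, so $z_{\mathfrak J}-z_{\mathfrak I}$ vanishes exactly when its compression by $w$ does. It is nonzero for $K_1$, hence also for $K_0$. Therefore $\mathcal H\subset\mathrm{Ind}\,K_0$.

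*Step 3: type I.* By (5.1), the restriction of $\mathrm{Ind}\,K_0$ to $B$ is a finite sum of exterior tensor products. An irreducible subrepresentation of an exterior tensor product is a product of irreducibles, because the atomic part of a tensor product of von Neumann algebras is the tensor product of their atomic parts. So each of the finitely many irreducible $B$-summands of $\mathcal H$ is such a product. This proves the first assertion.

*Step 4: entropy.* Let $\omega$ be periodic and $\epsilon>0$. Choose projections $q_\pm\in N_\pm$, each a sum of at most $r<\infty$ minimal projections, with $\|(1-q_\pm)\Omega\|\le\epsilon$. For a positive multiple $n$ of the period, let $q_+^{(n)}\in N_{>n}$ be the translate of $q_+$. The vector $\Omega'=q_-q_+^{(n)}\Omega$ is within $2\epsilon$ of $\Omega$.

Put $B_n=A_-\otimes A_{[1,n]}\otimes A_{>n}$. The translate of $\Theta$ to the cut $n$ maps $\pi(B_n)'$ into $\pi(B)'$. Composing it with $\Theta$ and arguing as in Section 5.1, we see that $\mathcal H$ is a sum of at most $\kappa^2$ irreducible $B_n$-modules. By Step 3, each is a tensor product of three irreducibles.

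Consequently, $\Omega'$ induces on $A_{[1,n]}$ a positive combination of at most $\kappa^2r^2$ pure states. Its support projection $e$ satisfies
$$\mathrm{tr}\,e\le\kappa^2r^2\max_ad_a,\qquad\omega(1-e)\le4\epsilon^2 .$$
Compare $\omega$ with the equal mixture of the normalized traces on $e$ and $1-e$. Positivity of relative entropy gives
$$S([1,n])\le\log\big(2\kappa^2r^2\max_ad_a\big)+4\epsilon^2n\log d_x .$$
Divide by $n$, let $n\to\infty$, and then let $\epsilon\to0$. ∎

## 6 Bulk-boundary correspondence

### 6.1 The comparison functor

**Lemma 6.1.** *Postcomposition is an equivalence*
$$\mathrm{Fun}_{\mathcal C}(\mathcal R,\mathcal R')\longrightarrow\mathrm{Fun}_{\mathrm{DHR}^{\rm bdy}}(\mathrm{BCond}_\omega,\mathrm{BCond}_{\omega'}),$$
*compatible with composition.*

*Proof.* By Theorem A, this is the Morita 2-equivalence of [EGNO, §7.12]. We recall why it requires no finiteness of $\mathcal R$.

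Write $\mathcal M={}_W\mathcal C$ for a Q-system $W$, so that $\mathcal C^\vee_{\mathcal M}={}_W\mathcal C_W$. A relative tensor product over a Q-system is the image of a projection built from the structure maps. It therefore exists in every module $W^*$-category with subobjects, and module functors preserve it. Evaluation at $W$ identifies $\mathrm{Fun}_{\mathcal C}(\mathcal M,\mathcal R)$ with the category $\mathcal R_W$ of $W$-modules in $\mathcal R$. The inverse is $K\mapsto K\otimes_W-$.

Let $X$ be $W$ regarded as a $\mathbf 1$–$W$ bimodule. Then $W'=\bar X\otimes X$ is a Q-system in ${}_W\mathcal C_W$, and $X$ is an invertible $\mathbf 1$–$W'$ bimodule. Hence the $W'$-bimodules form $\mathcal C$, and $-\otimes X:\mathcal R\to(\mathcal R_W)_{W'}$ is an equivalence, naturally in $\mathcal R$. The same holds with $X$ and $\bar X$ exchanged. Thus $(-)_W$ and $(-)_{W'}$ are inverse 2-functors. ∎

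We identify the two categories in Lemma 6.1. The GNS representation is a module functor $\widehat{\mathcal H}:\mathcal C^-\to\mathcal R$. Define
$$\Phi(G)=G\circ\widehat{\mathcal H}.$$
Since $G$ is normal and $N_-\subset N_+'=\mathrm{End}_{\mathcal R}(\mathcal H)$, Proposition 3.3 shows that $\Phi(G)\in\mathrm{Def}(\omega,\omega')$. Physically, we regard the left half of the chain as a boundary for the right half, and apply $G$ to that boundary.

**Theorem 6.2 (Domain walls).** *For any states $\omega,\omega'$, the functor*
$$\Phi:\mathrm{Fun}_{\mathrm{DHR}^{\rm bdy}}(\mathrm{BCond}_\omega,\mathrm{BCond}_{\omega'})\longrightarrow\mathrm{Def}(\omega,\omega')$$
*is faithful. If $\omega$ is Haag dual, it is an equivalence. Otherwise it is not full.*

*Proof.* By Lemma 2.1, a natural transformation is determined by its component at $\mathcal H$. This gives faithfulness.

Suppose that $N_+'=N_-$. A functor $\mathcal C^-\to\mathcal R'$ is the same as an object of $\mathcal R'$ with an action of $A_-$. By Lemma 2.1, precomposition with $\widehat{\mathcal H}$ is therefore an equivalence from normal functors $\mathcal R\to\mathcal R'$ to those functors on $\mathcal C^-$ for which this action is normal.

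Apply this to the functors $G(-\cdot c)$ and $G(-)\cdot c$. It shows that a module structure on $G\widehat{\mathcal H}$ extends uniquely to $G$. Uniqueness also shows that the extension is coherent, and that module natural transformations extend to module natural transformations. By Proposition 3.3, $\Phi$ is an equivalence.

Conversely, suppose that $\Phi$ is full. We test this on one particular functor. Restriction along $\mathcal C\to\mathcal C^+$ is a module functor $U:\mathcal R\to\mathrm{Fun}(\mathcal C,\mathrm{Hilb})$. Its target is the direct-sum completion of the regular module $\mathcal C$, through $c\mapsto\mathcal C(\mathbf 1,c\otimes-)$. Let $\mathcal H'$ be the GNS space of $\omega'$. The module functor $c\mapsto\mathcal H'\cdot c$ extends to this completion as
$$F(K)=\bigoplus_aK(\bar a)\otimes(\mathcal H'\cdot a).$$
Put $G=FU$.

An operator $y\in N_-'$ is an endomorphism of the $A_-$-module $\mathcal H$. It extends to a natural endomorphism $(y_p)$ of the functor $p\mapsto\mathcal H(p)$ on $\mathcal C^-$. The operators $y_{pc}$ form a module natural endomorphism of $U\widehat{\mathcal H}$. Applying $F$ gives an endomorphism of $\Phi(G)$. On the summand $\mathcal H\otimes\mathcal H'$ of $G(\mathcal H)$ indexed by $a=\mathbf 1$, it acts as $y\otimes1$.

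By fullness, this endomorphism comes from a natural endomorphism of $G$. It therefore commutes with $G(b)$ for all $b\in N_+'$. On the same summand, $G(b)=b\otimes1$. Hence $y\in N_+''=N_+$. ∎

### 6.2 Fusion of defects

Assume from now on that $\omega$ is Haag dual. We use Connes fusion in the form given by Wassermann [Wa]. Related constructions appear for solitons in quantum field theory [Schl] and for sectors of two-dimensional spin systems [FLPS].

For $D\in\mathrm{Def}(\omega,\omega')$ and $n\ge0$, put
$$\mathcal E_n(D)=\mathrm{Hom}_{A_{\le n}}(\mathcal H,D).$$
These spaces decrease with $n$. By Theorem 4.2, $\xi^*\eta\in N_{>n}$ for $\xi,\eta\in\mathcal E_n(D)$. By Lemma 2.3, there are partial isometries $\xi_\alpha\in\mathcal E_n(D)$ with $\sum_\alpha\xi_\alpha\xi_\alpha^*=1$.

Let $T$ be a representation of $A$ or $A^{\rm bdy}$ that is $\omega$-normal on $A_+$.

**Definition 6.3.** The *fusion* $D\odot T$ is the Hilbert space obtained from $\mathcal E_0(D)\otimes T$ with the inner product
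$$\langle\xi\otimes v,\eta\otimes v'\rangle=\langle v,\pi_T(\xi^*\eta)v'\rangle .$$
An observable $a$ supported on sites $\le n$ acts by
$$a(\xi\otimes v)=\xi\otimes av\qquad(\xi\in\mathcal E_n(D)).$$

The vectors in the last formula span a dense subspace, since $\eta\otimes v=\sum_\alpha\xi_\alpha\otimes\pi_T(\xi_\alpha^*\eta)v$. The action is well defined and bounded because $a$ commutes with $\pi_T(N_{>n})$. The formulas for different $n$ agree. As in [MYL], the first factor is the one farther from the boundary.

Write $GT$ for the representation corresponding to $G\circ\widehat T$.

**Proposition 6.4.** *There is a natural unitary intertwiner $\Phi(G)\odot T\cong GT$. Fusion makes $\mathrm{Def}_\omega$ a monoidal category with unit $\mathcal H$, acting on $\mathrm{BCond}_\omega$, and $\Phi$ is monoidal.*

*Proof.* Put $D=\Phi(G)$. Each $\xi\in\mathcal E_0(D)$ intertwines the actions of $N_-=N_+'$. By Lemma 2.1, it extends uniquely to a natural family of operators
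$$\xi_K:K(\mathbf 1)\to(GK)(\mathbf 1),\qquad K\in\mathcal R .$$
Uniqueness gives $\xi_K^*\eta_K=\pi_K(\xi^*\eta)$ and $\sum_\alpha(\xi_\alpha)_K(\xi_\alpha)_K^*=1$. Hence
$$\xi\otimes v\longmapsto\xi_Tv \tag{6.1}$$
is a unitary $D\odot T\to GT$.

To see that it is an intertwiner, let $\xi\in\mathcal E_n(D)$. With $c_n$ and $g_n$ as in (3.1), we claim that
$$\xi_K\circ K(g_n)=(GK)(g_n)\circ\gamma^G_{K,c_n}\circ\xi_{K\cdot c_n}. \tag{6.2}$$
Both sides are natural in $K$, so it suffices to take $K=\mathcal H$. Precompose with $\mathcal H(h)$, where $h\in\mathcal C^-(\mathbf 1,c_n)$. By naturality of $\xi$, the two sides become $\xi\,\pi(g_nh)$ and $\pi_D(g_nh)\,\xi$. These agree because $g_nh\in A_{\le n}$. The ranges of the operators $\mathcal H(h)$ span $\mathcal H(c_n)$, which proves (6.2).

Combining (6.2) with naturality and (3.1), we obtain
$$\xi_{\widehat T(q)}\,T(f)=(GT)(f)\,\xi_{\widehat T(p)}\qquad\big(f\in\mathcal P(px^n,qx^n)\big). \tag{6.3}$$
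For $p=q=p_0$, this says that (6.1) is an intertwiner.

The associator is
$$D'\odot(D\odot T)\to(D'\odot D)\odot T,\qquad\xi'\otimes(\xi\otimes v)\mapsto(\xi'\star\xi)\otimes v,$$
where $(\xi'\star\xi)\zeta=\xi'\otimes\xi\zeta$ for $\zeta\in\mathcal H$. The unit maps are $b\otimes v\mapsto\pi_T(b)v$ for $b\in\mathcal E_0(\mathcal H)=N_+$, and $\xi\otimes\zeta\mapsto\xi\zeta$.

By Theorem 6.2, we may assume that $D'=\Phi(G')$ as well. Uniqueness of extensions gives $(\xi'\star\xi)_K=\xi'_{GK}\,\xi_K$. So (6.1) turns the associator into the identity of $G'GT$, and it turns the unit maps into identities. These maps are therefore unitary intertwiners satisfying the pentagon and triangle equations, and $\Phi$ is monoidal. ∎

### 6.3 Enriched center and bulk-boundary correspondence

It remains to compare the actions of the SymTFT. On the defect side, a DHR bimodule can be moved out of either factor of a fusion:
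$$\begin{aligned}
\mu&:D\odot(Y_L\boxtimes T)\to Y_L\boxtimes(D\odot T),&\xi\otimes(s\otimes v)&\mapsto s\otimes(\xi\otimes v),\\
\nu&:(Y_Z\boxtimes D)\odot T\to Y_Z\boxtimes(D\odot T),&(t\otimes\xi(\cdot))\otimes v&\mapsto t\otimes(\xi\otimes v).
\end{aligned}$$
In the first line, $\xi\in\mathcal E_n(D)$, and $s\in\mathcal P(p_0x^n,L(p_0)x^n)$ is supported on sites $\le n$. In the second line, $T$ is a defect, $\xi\in\mathcal E_0(D)$, and $t\in\mathcal C^+(\mathbf 1,z)$ is supported on sites $>0$. Such a $t$ commutes with $A_-$, so $t\otimes\xi(\cdot)$ belongs to $\mathcal E_0(Y_Z\boxtimes D)$.

Both maps are unitary intertwiners. To see this, take $D=\Phi(G)$.

- By (3.2) and (6.3), $\mu$ corresponds to the identity $G(\widehat TL)=(G\widehat T)L$. For $L=Z$, the identifications (3.3) turn it into $\gamma^G_z:GZ\widehat T\to ZG\widehat T$.
- Under (3.3), the natural extension of $t\otimes\xi(\cdot)$ is $(GK)(t)\,\xi_K$. Both sides of the formula for $\nu$ therefore correspond to $(GT)(t)\,\xi_Tv$. Hence $\nu$ corresponds to the identity of $ZG\widehat T$.

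The enriched monoidal category ${}^{\mathrm{DHR}^{\rm bulk}}\mathrm{Def}_\omega$ is defined by the functor $Y\mapsto Y\boxtimes\mathcal H$, with tensor structure $\nu$ and half-braiding
$$D\odot(Y\boxtimes\mathcal H)\xrightarrow{\ \mu\ }Y\boxtimes D\xrightarrow{\ \nu^{-1}\ }(Y\boxtimes\mathcal H)\odot D. \tag{6.4}$$
For $D=Y'\boxtimes\mathcal H$, this exchanges a vector supported on the right with one supported on the left. It is thus the DHR braiding of [J24], and it fixes our orientation convention.

*Proof of Theorem B.* The equivalence of (1) and (2) is Theorem 6.2. The equivalence of (2) and (3), and the statement about periodic states, are Theorem 4.2.

Assume these conditions. By Proposition 6.4, $\Phi$ is a monoidal equivalence. Its inverse is $D\mapsto D\odot-$, with $\mathrm{DHR}^{\rm bdy}$-module structure $\mu$.

Section 3.4 identifies both backgrounds with $\mathcal Z$. We claim that both central functors become
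$$\mathcal Z\to\mathrm{Fun}_{\mathcal C}(\mathcal R,\mathcal R),\qquad z\mapsto Z,\quad\text{with half-braiding }\gamma^G_z:GZ\to ZG .$$
For the bulk, this follows from (6.4) and the descriptions of $\mu$ and $\nu$ above.

For the boundary, the central functor sends $z$ to $\widehat T\mapsto\widehat TZ$. Its half-braiding with postcomposition by $G$ is the identity $G(\widehat TZ)=(G\widehat T)Z$. Under (3.3), these become postcomposition by $Z$ and $\gamma^G_z$.

The identifications (3.3) respect products, so the central functors agree. By Section 2.4, the enriched monoidal categories are equivalent. ∎

*Proof of Theorem C.* By Theorem 5.1, $s(\omega)=0$, so Theorem B applies. The same theorem shows that $\mathcal R$ is the direct-sum completion of a finite semisimple category $\mathcal R_0$.

For simple $K$, the partial trace on $\mathrm{End}(K\cdot c)$ is scalar-valued and satisfies $y\le d_c\,\mathrm{tr}^r_c(y)$ for $y\ge0$, as in Lemma 2.2. Hence this algebra is finite-dimensional, and $\mathcal R_0$ is a module subcategory. It is indecomposable, because $\Phi$ embeds the endomorphisms of the identity module functor into $\pi(A)'=\mathbb C$. Thus $\mathcal R_0\simeq{}_Q\mathcal C$ for a Q-system $Q$.

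Write $\mathcal M={}_W\mathcal C$. Every module over a Q-system is a summand of a free one. Therefore $\mathrm{BCond}_\omega\simeq\mathcal R_W$ and $\mathrm{Def}_\omega\simeq\mathrm{Fun}_{\mathcal C}(\mathcal R,\mathcal R)\simeq\mathcal R_Q$ are the direct-sum completions of ${}_Q\mathcal C_W$ and ${}_Q\mathcal C_Q$. Composition of functors corresponds to $\otimes_Q$. Taking duals identifies these two categories with $\mathcal M_Q^{\rm op}$ and $({}_Q\mathcal C_Q)^{\rm rev,op}$. ∎

This also accounts for the opposite category found in [MYL]: boundary conditions are functors out of $\mathcal M$, so they depend contravariantly on it.

### 6.4 Examples

**Example 6.5 (Q-system models).** The ground state of the model of a simple Q-system is translation invariant and gapped. Its boundary conditions in the sense of [MYL] are generated by finitely many vectors that induce $\omega$ on some $A_{>n}$. They have finite length [MYL, §5], and the proof of Lemma 2.3 shows that they are normal.

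Conversely, an irreducible $T\in\mathrm{BCond}_\omega$ receives a nonzero $A_+$-intertwiner $u:\mathcal H\to T$. Choose a local $a$ with $ua\Omega\neq0$. This vector satisfies all projector constraints far from the boundary. By the screening argument of [MYL, §5], it is localized in their sense after normalization.

So their category of boundary conditions is the finite-length part of ours. Theorem C recovers their correspondence, with the fusion of defects now given by Definition 6.3.

**Example 6.6 (Gapless chains).** The correspondence holds for every periodic state with $S([1,n])=o(n)$, and in particular when the entropy grows logarithmically.

There is also a criterion in terms of the Hamiltonian. Let a translation-invariant state have the minimal energy density $e_0$ of a translation-invariant interaction. The Gibbs inequality gives, for every $\beta>0$,
$$s(\omega)\le\liminf_n\frac1n\log\mathrm{tr}\,e^{-\beta(H_{[1,n]}-ne_0)} .$$
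The correspondence therefore holds whenever the right side tends to zero as $\beta\to\infty$, that is, whenever the residual entropy vanishes.

For the critical Ising chain $-\sum X_i-\sum Z_iZ_{i+1}$, with $\mathcal C=\mathrm{Rep}(\mathbb Z_2)$, the free-fermion solution gives $\frac1\pi\int_0^\pi\log(1+e^{-4\beta\sin(k/2)})\,dk$ for the right side. This tends to zero, in agreement with the Haag duality proved in [Ev].

**Example 6.7 (Failure of the correspondence).** If $d_x>1$, the tracial state has entropy density $\log d_x$, so $\Phi$ is not an equivalence.

Periodicity cannot be dropped from Theorem C either. On the symmetric Ising chain, let $\omega$ be the frustration-free ground state of
$$-\sum_{i\le0}X_i-\sum_{i\ge1}Z_iZ_{i+1}.$$
It is pure and gapped. It agrees with the trivial phase on $A_-$ and with the symmetry-breaking phase on $A_+$. The latter has $Q=\mathbf 1\oplus e$, where $e$ is the sign representation.

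The center of its boundary is the completion of ${}_Q\mathcal C_Q$, which has two simple objects. Its defects are the walls between the two phases. By Theorem 6.2 applied to those two states, they form the completion of $\mathrm{Fun}_{\mathcal C}(\mathcal C,{}_Q\mathcal C)\simeq{}_Q\mathcal C$, which has one simple object. Here the two categories are not equivalent by any functor.
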